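# An existence theory for capital tax competition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which technologies guarantee a pure Nash equilibrium in the Zodrow–Mieszkowski–Wilson game of tax competition, when regions may differ in size, productivity, preferences and capital ownership. We give necessary and sufficient conditions for absentee owners, and for two regions whose residents own capital. With three or more such regions, our condition is exact if minimum tax rates are admitted; otherwise the threshold lies between two explicit bounds. For a CES technology with elasticity $\sigma$ and unrestricted tax rates, existence is guaranteed in the three cases exactly when $\sigma\ge 1/2$, $\sigma\ge1$ and $\sigma=1$, respectively. Under ad valorem taxation, every Cobb–Douglas economy with capital shares at most $(1+2\sqrt2)/4$ has an equilibrium, and this bound is sharp.

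**Key words:** Tax competition, fiscal externalities, capital ownership, existence of Nash equilibrium, fiscal federalism.

**JEL classification:** H73, H77, H87, C62, C72.

## 1. Introduction

Fiscal externalities arise whenever governments share a mobile tax base. A region that taxes capital drives part of it to its neighbours and lowers the return earned by owners everywhere. The canonical model of this interaction is due to Zodrow and Mieszkowski (1986), Wilson (1986) and Wildasin (1988). It underlies much of the theory of the race to the bottom, of tax coordination and of minimum taxes (see Keen and Konrad, 2013). Its predictions are statements about a pure Nash equilibrium in tax rates.

Whether this equilibrium exists is a long-standing problem. Revenue is the product of a rate and an endogenous base, so payoffs need not be quasi-concave. Ownership adds a second difficulty: a region that exports capital wants a high world return, and manipulates it through its own tax (DePater and Myers, 1994). Existence is therefore commonly assumed, or obtained from quadratic technologies or absentee owners.

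In this paper we fix a family of production functions and ask whether *every* economy built from it has an equilibrium. The answer depends on two indices, the elasticity and the curvature of the demand for capital. For a single CES production function it reads as follows.

| Economies | An equilibrium always exists if and only if |
|---|---|
| Absentee owners, any given $n\ge2$ | $\sigma\ge1/2$ |
| Arbitrary ownership, $n=2$ | $\sigma\ge1$ |
| Arbitrary ownership, any given $n\ge3$ | $\sigma=1$ |

Thus neither ownership nor the restriction to two regions is innocuous. The two usual benchmarks behave better: we prove existence for identical regions, and for any number of regions that differ in size and preferences but have the same capital per head.

### Relation to the existing literature

Bucovetsky (1991) works with two regions and a quadratic technology. Laussel and Le Breton (1998) prove existence for two identical regions with absentee owners and linear preferences. Bayındır-Upmann and Ziad (2005) study identical regions and obtain second-order locally consistent equilibria, a weaker concept than Nash equilibrium. Rothstein (2007) proves existence in an ad valorem version of the game through the theory of discontinuous games. Petchey and Shapiro (2009) use a dual formulation, and Rota-Graziosi (2019) derives sufficient conditions from supermodularity and generalized concavity. On the negative side, Iritani and Fujii (2002) give an example without equilibrium.

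The closest work is Taugourdeau and Ziad (2011). They prove existence for asymmetric regions when all capital is foreign-owned, both goods are normal and one taxation regime is excluded. The sufficiency half of our Theorem 3.1 is a refinement of this kind of result, without the last two restrictions. To our knowledge, the necessity statements are all new, as are the existence theorems for capital-owning regions with general preferences under conditions (B), (C) and (D) below.

Our existence proofs let a player choose a point on a residual curve, a standard device in oligopoly theory (see Klemperer and Meyer, 1989). Convexity of the reciprocal of demand, which is part of our condition (B), is familiar from Caplin and Nalebuff (1991).

Section 2 sets up the game and Section 3 states the main results. Section 4 treats the benchmark economies, Section 5 the usual functional forms, and Section 6 ad valorem taxes. Section 7 concludes. The proofs of the theorems are in the Appendices.

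## 2. A general framework for competition over a mobile tax base

A *technology* is a continuous function $f:\mathbb R_+\to\mathbb R_+$, of class $C^3$ on $(0,\infty)$, with $f'>0>f''$. The limit $f'(0)$ may be infinite. We set $xf'(x)=0$ at $x=0$, which is its limit because $xf'(x)\le f(x)-f(0)$.

Let $\mathcal F$ be a nonempty family of technologies. An *economy over $\mathcal F$* has $n\ge2$ regions and a capital stock $K>0$. Region $i$ has population $L_i>0$, productivity $A_i>0$ and a technology $f_i\in\mathcal F$. With $k$ units of capital it produces
$$F_i(k)=A_iL_if_i(k/L_i).$$
Its residents own $\omega_i\ge0$ units of capital, with $\sum_i\omega_i\le K$. The remainder belongs to absentee owners.

Each region sets a unit tax $t_i\ge0$. The allocation $(k_i)$ and the net return $r\ge0$ are determined by
$$F_i'(k_i)\le r+t_i\ \text{ with equality if }k_i>0,\qquad \sum_ik_i\le K\ \text{ with equality if }r>0. \tag{2.1}$$
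Private and public consumption are
$$c_i=F_i(k_i)-k_iF_i'(k_i)+r\omega_i,\qquad g_i=t_ik_i,$$
and the payoff of region $i$ is $U_i(c_i,g_i)$.

**Assumption 2.1.** Each $U_i:\mathbb R_+^2\to\mathbb R$ is continuous and quasi-concave, and it increases strictly when both arguments increase.

**Definition 2.2.** An *equilibrium* is a pure Nash equilibrium of this game. A utility is *regular* if it has the form $u(c)+v(g)$, with $u,v$ smooth, $u',v'>0$ and $u'',v''<0$.

Our existence results require only Assumption 2.1, while all our counterexamples have regular utilities. In one theorem we also allow *minimum rates*, meaning constraints $t_i\ge\underline t_i$ with given $\underline t_i\ge0$. Elsewhere $\underline t_i=0$.

The two relevant indices are
$$\varepsilon_f(x)=-\frac{f'(x)}{xf''(x)},\qquad \pi_f(x)=\frac{f'(x)f'''(x)}{f''(x)^2}.$$
If $D=(f')^{-1}$ is the demand for capital, they equal $-pD'/D$ and $-pD''/D'$ at $p=f'(x)$. They are unaffected by population and productivity. We write $\underline\varepsilon=\inf\varepsilon_f(x)$ and $\bar\pi=\sup\pi_f(x)$, over all $f\in\mathcal F$ and $x>0$.

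## 3. Unit taxes: the existence problem

Consider the following conditions, each required for all $f\in\mathcal F$ and $x>0$:
$$0\le\pi_f(x)\le\varepsilon_f(x)+\max\{1,\varepsilon_f(x)\},\tag{A}$$
$$0\le\pi_f(x)\le2\varepsilon_f(x),\tag{B}$$
$$0\le\pi_f(x)\le2\underline\varepsilon.\tag{C}$$
Clearly (C) implies (B), and (B) implies (A). Condition (B) says that $f'$ is convex and that capital income $xf'(x)$ is concave.

Our method rests on a reformulation. The taxes of the other regions matter to region $i$ only through the return $R(k)$ at which they release $k$ units of capital. For a weight $m>0$ on public spending,
$$c_i+mg_i=V(k):=F_i(k)+(m-1)kF_i'(k)+(\omega_i-mk)R(k). \tag{3.1}$$
If every such $V$ is single-peaked, an equilibrium exists for all preferences. Conversely, a strictly convex stationary point of one $V$ can be turned into an economy without equilibrium, provided the rivals can be induced to defend their capital stocks.

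### 3.1. Absentee owners

**Theorem 3.1.** *Fix $n\ge2$. Every $n$-region economy over $\mathcal F$ with $\omega_1=\dots=\omega_n=0$ has an equilibrium if and only if* (A) *holds. If* (A) *fails, there is a counterexample whose regions differ only in population and preferences.*

*Proof.* See Appendices C.1 and C.3. ∎

### 3.2. Resident owners

Ownership changes the sign of the last term of (3.1). When $\omega_i>mk$, convexity of $R$ works against concavity of $V$.

**Theorem 3.2.** *Every two-region economy over $\mathcal F$ has an equilibrium if and only if* (B) *holds. If* (B) *fails, then for every $n\ge2$ some $n$-region economy over $\mathcal F$ has no equilibrium.*

**Theorem 3.3.** *Fix $n\ge3$ and suppose that $f'(0)=\infty$ for all $f\in\mathcal F$.*

(a) *If* (C) *holds, every $n$-region economy over $\mathcal F$ has an equilibrium, with or without minimum rates.*

(b) *If* (C) *fails, some such economy, with a minimum rate in at most one region, has no equilibrium.*

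(c) *If* (B) *fails or $\bar\pi>8\underline\varepsilon^{\,3}$, some such economy without minimum rates has no equilibrium.*

*Proof of Theorems 3.2 and 3.3.* See Appendices C.1 and C.3. ∎

A third region matters because it can host most of an exporter's wealth while reacting little to the return. The exporter then has a large stake in $r$, and faces the curvature of a small rival.

**Remark 3.4.** Parts (a) and (b) make (C) necessary and sufficient when minimum rates are admitted. Without them, we do not decide the case in which (B) holds and $2\underline\varepsilon<\bar\pi\le8\underline\varepsilon^{\,3}$. No CES technology, taken alone, falls in this range.

## 4. Unit taxes: the benchmark economies

We call the solution of (2.1) with all taxes equal to zero the *laissez-faire* allocation.

**Theorem 4.1.** *Let $n\ge2$ be arbitrary.*

(a) *If* (A) *holds and all regions have the same $F_i$, $\omega_i$ and $U_i$, there is a symmetric equilibrium.*

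(b) *If* (B) *holds and no region owns more capital than it employs under laissez-faire, there is an equilibrium.*

*Proof.* See Appendix C.1. ∎

Part (a) is the textbook model. Part (b) contains the model of Bucovetsky (1991) and Wilson (1991), with a common technology and equal capital per head, for any number of regions, any populations and any preferences.

**Remark 4.2.** Theorem 4.1 and the sufficiency half of Theorem 3.1 use the hypotheses on $F_i$ only on $[0,K]$. They therefore cover quadratic production functions with $F_i'(K)>0$.

## 5. Technology and heterogeneity

### 5.1. The elasticity of substitution

Let $f(x)=(\alpha x^\rho+1-\alpha)^{1/\rho}$, with $\alpha\in(0,1)$, $\sigma>0$ and $\rho=1-1/\sigma$. For $\sigma=1$ let $f(x)=x^\alpha$.

**Corollary 5.1.** *For $\mathcal F=\{f\}$, without minimum rates, the three equivalences in the table of the Introduction hold.*

*Proof.* Let $s=xf'/f$. It ranges over all of $(0,1)$ when $\sigma\ne1$. Differentiation gives
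$$\varepsilon_f=\frac{\sigma}{1-s},\qquad \pi_f=\frac{\sigma+1-(2-\sigma)s}{1-s}.$$
Hence $\pi_f\ge0$ everywhere exactly when $\sigma\ge1/2$. Moreover,
$$\pi_f-\varepsilon_f=1+\frac{(\sigma-1)s}{1-s},\qquad 2\varepsilon_f-\pi_f=\frac{\sigma-1+(2-\sigma)s}{1-s}.$$
So (B) holds exactly when $\sigma\ge1$, and (A) exactly when $\sigma\ge1/2$.

Let $n\ge3$. If $\sigma<1$, Theorem 3.2 gives a counterexample. If $\sigma>1$, then $f'(0)=\infty$ and $\bar\pi=\infty$, so Theorem 3.3(c) gives one. If $\sigma=1$, the indices are constant and (C) holds. ∎

### 5.2. Differences in capital shares

For $f(x)=x^\alpha$ we have $\varepsilon_f=1/(1-\alpha)$ and $\pi_f=1+\varepsilon_f$. Substitution into Theorem 3.3 gives the following.

**Corollary 5.2.** *Every Cobb–Douglas economy with shares in $[\underline\alpha,\bar\alpha]\subset(0,1)$ has an equilibrium if $\bar\alpha\le2\underline\alpha/(1+\underline\alpha)$. For $n\ge3$, the bound is sharp when minimum rates are admitted.*

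For instance, the shares may range over $[1/4,2/5]$ or over $[1/3,1/2]$.

## 6. Ad valorem taxes

Suppose now that region $i$ taxes capital income at a rate $\tau_i\in[0,1)$. We assume that (B) holds, and that $f'(0)=\infty$ and $\varepsilon_f>1$ for all $f\in\mathcal F$. Then (2.1) is replaced by
$$(1-\tau_i)F_i'(k_i)=r,\qquad\sum_ik_i=K,$$
and revenue is $g_i=\tau_ik_iF_i'(k_i)$. Here we obtain an exact condition without minimum rates.

Let $\mathcal E$ be the set of all pairs $(\varepsilon_f(x),\pi_f(x))$. Given $(\varepsilon,\pi),(\varepsilon_2,\pi_2),(\varepsilon_3,\pi_3)\in\mathcal E$ and $\lambda\in(0,1)$, put
$$e=\lambda\varepsilon_2+(1-\lambda)\varepsilon_3,\qquad q=\frac{\lambda\varepsilon_2\pi_2+(1-\lambda)\varepsilon_3\pi_3}{e}.$$
The condition is that, for all such choices,
$$q\le2\varepsilon+3e+\sqrt{8e(e+2\varepsilon-\pi)}.\tag{D}$$

**Theorem 6.1.** *Under the assumptions of this section, every two-region economy over $\mathcal F$ has an equilibrium. For any fixed $n\ge3$, every $n$-region economy over $\mathcal F$ has one if and only if* (D) *holds.*

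*Proof.* See Appendix C.4. ∎

**Corollary 6.2.** *Fix $n\ge3$ and $\bar\alpha\in(0,1)$. Every Cobb–Douglas economy with shares in $(0,\bar\alpha]$ has an ad valorem equilibrium if and only if*
$$\bar\alpha\le\frac{1+2\sqrt2}{4}\approx0.957.$$

*Proof.* Put $\bar\varepsilon=1/(1-\bar\alpha)$. The stated bound is equivalent to $\bar\varepsilon\le4(3+2\sqrt2)$. From $(\varepsilon_j-1)(\bar\varepsilon-\varepsilon_j)\ge0$ we get
$$q\le2+\bar\varepsilon(1-1/e)\le2+\bar\varepsilon e/4.$$
The right side of (D) is at least $2+(3+2\sqrt2)e$, so the bound is sufficient.

If it fails, take $\varepsilon_3=\bar\varepsilon$, let $\varepsilon=\varepsilon_2\downarrow1$, and choose $\lambda$ so that $e=2$. The two sides of (D) tend to $2+\bar\varepsilon/2$ and $2+2(3+2\sqrt2)$, so (D) fails. ∎

## 7. Conclusion

Existence in the canonical model is governed by the curvature of capital demand relative to its elasticity. The admissible curvature shrinks when residents own capital, and shrinks again when a third region is added.

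Our necessary conditions concern guarantees over whole classes of economies. The counterexamples may involve very unequal regions, and a particular economy can have an equilibrium although the conditions fail. The range described in Remark 3.4 remains open, and we have not addressed uniqueness.

# Appendices

## A. The capital market and standing notation

For a region with capital $k>0$ we write
$$p=F'(k),\qquad a=-F''(k),\qquad h=ka=p/\varepsilon,\qquad w=F(k)-kF'(k).$$
The indices $\varepsilon,\pi$ are evaluated at $k/L$, and subscripts are added when needed. Then
$$w'=h,\qquad(kF')'=p-h,\qquad(kF')''=-a(2-\pi/\varepsilon).$$
Under (B), $kF'$ is concave and positive on $(0,\infty)$. It is therefore nondecreasing, so $\varepsilon\ge1$.

System (2.1) consists of the Kuhn–Tucker conditions for maximizing the strictly concave function $\sum_i(F_i(k_i)-t_ik_i)$ over feasible allocations. The allocation is thus unique and continuous in $(t,K)$. So is $r$: it equals $F_j'(k_j)-t_j$ if $k_j>0$, and it is zero if some capital is idle. If $r>0$, some region holds at least $K/n$. Hence
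$$r\le\bar r:=\max_jF_j'(K/n).$$

An increase in $t_i$ weakly lowers $r$, $k_i$ and $c_i$. Indeed, a higher $r$ would reduce every positive capital stock, contradicting full employment. The other regions therefore lose no capital. So $k_i$ could rise only if some capital had been idle, but then $r$ remains zero and $k_i$ cannot rise.

**Lemma A.1.** *There is $T$, independent of the utilities, with the following properties. Every equilibrium of the game restricted to $\prod_i[\underline t_i,T]$ is an equilibrium. If the utilities are regular and an equilibrium exists, then one exists in this box.*

*Proof.* If $F_i'(0)<\infty$, take $T\ge F_i'(0)$. All taxes $t_i\ge T$ then give the same outcome for everybody, whatever the other taxes.

If $F_i'(0)=\infty$, choose $\kappa>0$ with $F_i'(\kappa)>\bar r+\underline t_i+1$. The tax $\underline t_i+1$ always yields $g_i\ge\kappa$. A tax $t_i\ge T$ forces $F_i'(k_i)\ge T$, so $g_i\le k_iF_i'(k_i)<\kappa$ when $T$ is large. It therefore gives less revenue than $\underline t_i+1$, and no more consumption. ∎

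**Lemma A.2.** *Suppose that an economy with utilities $u_i(c)+v_i(g)$, where $u_i,v_i$ are continuous, concave and nondecreasing, has no equilibrium. Then the same is true for some regular utilities.*

*Proof.* Mollifying and adding $\delta(1-e^{-s})$ gives regular utilities that converge locally uniformly to the given ones. If each approximating game had an equilibrium, it would have one in the box of Lemma A.1. A limit point of these would be an equilibrium of the original game. ∎

Neither lemma uses the inequality $\sum_i\omega_i\le K$.

## B. Reformulation of the problem of a region

Fix a region $i$ and the other taxes, and drop the subscript $i$. For $k\in[0,K)$, let $R(k)$ be the return that solves (2.1) for the other regions with stock $K-k$. Equivalently,
$$R(k)=\min\Big\{\max\big(0,\max_{j\ne i}(F_j'(k_j)-t_j)\big):\ k_j\ge0,\ \sum_{j\ne i}k_j\le K-k\Big\}.\tag{B.1}$$
Indeed, the clearing allocation attains the value $R(k)$. If $R(k)>0$, any other feasible allocation gives no more capital to at least one active region, so its value is at least $R(k)$.

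**Lemma B.1.**

(a) *$R$ is nondecreasing. For each $\hat k<K$, it is Lipschitz on $[0,\hat k]$ with a constant $B$ independent of the taxes.*

(b) *$R$ is convex if $\pi_f\ge0$ for all $f\in\mathcal F$.*

(c) *Suppose that all other regions hold positive capital at $k$, and put $b=(\sum_{j\ne i}1/a_j)^{-1}$. The upper right derivative of $R$ at $k$ is at most $b$. If $R(k)>0$, then $R$ is $C^2$ near $k$, with*
$$R'=b,\qquad R''=b^3\sum_{j\ne i}\frac{\pi_j}{a_jp_j}.\tag{B.2}$$

*Proof.* Monotonicity and (b) follow from (B.1).

Let $k<k'\le\hat k$ with $R(k')>R(k)$. The corresponding clearing allocations satisfy $k_j'\le k_j$ and $\sum_j(k_j-k_j')\le k'-k$. For every $j$ with $k_j'>0$,
$$R(k')-R(k)=F_j'(k_j')-F_j'(k_j).$$
Some $k_j'$ is at least $(K-\hat k)/n$. We may therefore take for $B$ the maximum of all the $a_j$ on $[(K-\hat k)/n,K]$.

In case (c) the displayed identity holds for every $j$ when $k'$ is near $k$. Dividing by $a_j$, summing, and letting $k'\downarrow k$ gives the bound $b$. Finally, (B.2) follows by differentiating $\sum_{j\ne i}(F_j')^{-1}(R+t_j)=K-k$ twice. ∎

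Let $k^0$ be the capital of region $i$ when its tax is zero. As its tax falls from $\infty$ to $0$, its capital rises continuously from $0$ to $k^0$. Each $k\in(0,k^0)$ is attained at the tax
$$t(k)=F'(k)-R(k)>0.$$
Formula (3.1) holds as long as $k<K$. Wherever the derivatives exist,
$$V'=mt-(m-1)h+(\omega-mk)R',\tag{B.3}$$
$$V''=-a\big[1+(m-1)(2-\pi/\varepsilon)\big]-2mR'+(\omega-mk)R''.\tag{B.4}$$

When $R$ is convex, $R'$ and $V'$ denote right derivatives. We call $V$ *unimodal* on an interval if the interval contains no $k_1<k_2$ with $V'(k_1)<0<V'(k_2)$.

**Lemma B.2.** *Suppose that $R$ is convex and that $V$ is unimodal on $(0,k^0)$ for every $m>0$. Then $U(c,g)$ is quasi-concave in the region's own tax.*

*Proof.* We first show that $c+mg$ is quasi-concave in the tax. On the range where $k<K$, this follows from unimodality. If the region can attract all the capital, further tax cuts change $c+mg$ at the constant rate $\omega-mK$. A nonpositive rate preserves quasi-concavity. If the rate is positive, then $m<1$, and (B.3) gives $V'>0$ throughout.

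Now let $P_1,P_2,P_3$ be the pairs $(c,g)$ at three increasing taxes. Suppose that $P_2$ is not componentwise above or equal to any point of the segment $[P_1,P_3]$. Strictly separating this segment from $P_2-\mathbb R_+^2$ gives a nonnegative linear form $\ell$ with
$$\ell(P_2)<\min\{\ell(P_1),\ell(P_3)\}.$$
A small perturbation makes both coefficients of $\ell$ positive, which contradicts the first paragraph. Hence $U(P_2)\ge\min\{U(P_1),U(P_3)\}$. ∎

**Lemma B.3.** *Assume* (A). *If $m\le1$, then $V$ is unimodal on $(0,k^0)$. If $m>1$, then $V$ is unimodal on $(0,k^0)\cap[\omega/m,\infty)$.*

*Proof.* Let $m\le1$. For $k\le\omega/m$, (B.3) gives $V'>0$. For $k\ge\omega/m$, the function
$$\frac{V'}k=\frac{mt}k+(1-m)a-\Big(m-\frac\omega k\Big)R'$$
is nonincreasing, because $t$ and $a$ are positive and nonincreasing while $R'$ is nonnegative and nondecreasing.

Let $m>1$, and write $V'=\Phi-\Theta$ with
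$$\Phi=p\Big(m-\frac{m-1}{\varepsilon}\Big),\qquad\Theta=mR+(mk-\omega)R'.$$
For $k\ge\omega/m$, $\Theta$ is nonnegative and nondecreasing. Also $\Phi'=-a[1+(m-1)(2-\pi/\varepsilon)]$. By (A), we have $\Phi'<0$ where $\varepsilon\ge1$, and $\Phi'\le-a\Phi/p$ where $\varepsilon<1$. Thus $\Phi'<0$ wherever $\Phi>0$.

If $V'(k_2)>0$ at a point $k_2\ge\omega/m$, then $\Phi(k_2)>0$, so $\Phi$ is decreasing on $(0,k_2]$. Hence $V'>0$ at all earlier points of the interval. ∎

The next lemma needs no curvature assumption.

**Lemma B.4.**

(a) *If $k>0$ and $t<h$, every sufficiently small reduction of the region's capital raises its revenue.*

(b) *Fix $\hat k\in(0,K)$. There is $M_0$ such that, at every tax profile with $k<\hat k$ and $r\le F'(\hat k)$, a small increase of $k$ is feasible and raises $Mc+g$ for all $M\ge M_0$.*

*Proof.* (a) For $k'<k$, revenue is at least $k'(F'(k')-r)$. This expression equals current revenue at $k'=k$, where its derivative is $t-h<0$.

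(b) Feasibility follows from $F'(k)>r$. If $k=0$, revenue becomes positive and consumption does not fall. If $k>0$, the lower right derivative of $Mc+g$ is at least
$$(M-1)h(k)+F'(k)-F'(\hat k)-Bk.$$
For $M\ge1$ this is positive near $k=0$. On the rest of $(0,\hat k]$, $h$ is bounded away from zero, so the expression is positive for large $M$. ∎

## C. Analysis of the equilibria

### C.1. Existence

We use the theorem of Debreu (1952), Fan (1952) and Glicksberg (1952): a game with compact convex strategy sets and continuous payoffs, each quasi-concave in the player's own strategy, has a pure equilibrium. By Lemmas A.1, B.2 and B.3, it suffices to prove that $V$ is unimodal on $(0,k^0)$ when $m>1$.

**Sufficiency in Theorem 3.1.** Since $\omega=0$, this is Lemma B.3.

**Sufficiency in Theorem 3.2.** On the initial interval where $R=0$, the function $V=F+(m-1)kF'$ is increasing. On the remaining interval, $R=F_j'(K-k)-t_j$, and
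$$V=F+(m-1)kF'+m(K-k)R-(mK-\omega)R.\tag{C.1}$$
By (B), $kF'$ and $(K-k)R$ are concave and $R$ is convex. Since $mK\ge\omega$, $V$ is concave there. Hence it is unimodal.

**Proof of Theorem 3.3(a).** Again $V$ increases where $R=0$. Where $R>0$, all rivals hold positive capital. Since $p_j\ge R$, (B.2) gives
$$0\le R''\le b^2\bar\pi/R.$$
Since $\underline\varepsilon\ge1$, we have $h\le R/\underline\varepsilon+t$. At a zero of $V'$, therefore,
$$(\omega-mk)b=(m-1)h-mt\le(m-1)R/\underline\varepsilon.$$
By (C), it follows that $(\omega-mk)R''\le2(m-1)b$. Then (B.4) gives $V''\le-a-2b<0$. Thus $V'$ can only cross zero downwards. Minimum rates merely restrict a quasi-concave function to a subinterval.

**Proof of Theorem 4.1(b).** By Lemma B.3, it is enough to show that $V'\ge0$ at points $k\in(0,k^0)$ with $k<\omega/m$. The return $R(k)$ is at most the laissez-faire return, which by hypothesis is at most $F'(\omega)$. Concavity of $kF'$ gives
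$$\omega F'(\omega)\le kp+(p-h)(\omega-k).$$
Consequently
$$t\ge p-F'(\omega)\ge h(1-k/\omega)\ge h(1-1/m),$$
and (B.3) yields $V'\ge0$.

**Proof of Theorem 4.1(a).** Here $\omega\le K/n$. Consider the auxiliary game in which consumption is replaced by
$$\tilde c=c+\int_0^\omega(R(s)-r)^+\,ds\ \ge c.$$
This is continuous in the taxes, and it equals $c$ when $k\ge\omega$.

The derivative of $\tilde c+mg$ is (B.3) with $\omega$ replaced by $\min\{k,\omega\}$. For $m\le1$, the proof of Lemma B.3 is unchanged. For $m>1$, the function
$$\Theta=mR+(mk-\min\{k,\omega\})R'$$
is now nonnegative and nondecreasing on all of $(0,k^0)$, so that proof gives unimodality on the whole interval. By the proof of Lemma B.2, the auxiliary payoffs are quasi-concave.

Apply Kakutani's theorem to the best reply against a common tax in $[0,T]$. This gives a symmetric equilibrium of the restricted auxiliary game, with a common capital stock $k$. If $k\ge\omega$, then $\tilde c=c$. If $k<\omega$, then $r=0$ and $(n-1)k+\omega\le K$, so $R(\omega)=0$ and again $\tilde c=c$.

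The auxiliary payoff thus equals the true payoff at this profile, and is at least as large after every deviation. The profile is therefore an equilibrium of the restricted true game, and Lemma A.1 concludes. ∎

### C.2. A criterion for non-existence

Fix the production functions and $K$. Let $\omega_1=\omega\ge0$ and $\omega_j=0$ for $j\ge2$. In this subsection $\omega$ may exceed $K$. Stars denote values at a reference profile $t^*$ at which all taxes, all capital stocks and the return $r^*$ are positive.

**Proposition C.1.** *Suppose that the following hold.*

**(H1)** *For some $m>0$, the function $V$ of region 1 against $t^*_{-1}$ satisfies $V'(k_1^*)=0<V''(k_1^*)$.*

**(H2)** *There is $\eta\in(0,r^*)$ with the following property. Take any tax profile whose allocation differs from $k^*$, whose return satisfies $r\ge r^*-\eta$, and at which*
$$k_j\ge k_j^*\quad\text{for every }j\ge2\text{ with }r\le p_j^*.\tag{C.2}$$
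*Then some region $j\ge2$ with $k_j>k_j^*$ can raise its revenue by arbitrarily small reductions of its capital.*

*Then there are regular utilities for which no equilibrium exists.*

*Proof.* For small $\delta>0$ and large $M$, set
$$U_1=c+mg+M\min\{c-c_1^*+\delta,0\},\qquad U_j=M\min\{c,c_j^*\}+g\quad(j\ge2).$$
By Lemma A.2, it suffices to show that this game has no equilibrium. Suppose that it has one.

A rival with $k_j<k_j^*$ locally maximizes $Mc+g$. Lemma B.4(b), with $\hat k=k_j^*$, therefore implies (C.2). We distinguish three cases.

*Case 1: $r\ge r^*-\eta$ and the allocation differs from $k^*$.* The region given by (H2) locally maximizes revenue alone, so it has a profitable deviation.

*Case 2: $r\ge r^*-\eta$ and the allocation is $k^*$.* By (B.2), the slope of region 1's residual curve depends only on the allocation. Hence (B.3) and (H1) give
$$V'(k_1^*)=m(r^*-r).$$

- If $r<r^*$, a small increase of $k_1$ raises both $c_1$ and $c_1+mg_1$, and hence $U_1$.
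- If $r=r^*$, the profile is $t^*$, and the same deviation is profitable because $V''(k_1^*)>0$.
- If $r>r^*$, then $c_1\ge c_1^*$, so locally $U_1=c+mg$. A small reduction of $k_1$ is profitable.

*Case 3: $r<r^*-\eta$.* By (C.2), $k_j\ge k_j^*$ for all $j\ge2$, so $k_1\le k_1^*$. Apply Lemma B.4(b) to region 1, with $\hat k>k_1^*$ chosen so that $F_1'(\hat k)>r^*$. For large $M$, it shows that $c_1\ge c_1^*-\delta$.

If $\omega>0$, this is impossible once $\delta<\omega\eta$, since $c_1\le c_1^*-\omega\eta$.

If $\omega=0$, it forces $k_1$, and hence the whole allocation, to be close to $k^*$ when $\delta$ is small. By Lemma B.1(c), the lower right derivative of $c_1+mg_1$ is at least
$$m(p_1-r)-(m-1)h_1-mk_1b.$$
At the allocation $k^*$, this expression equals $m(r^*-r)>m\eta$. By continuity it is positive for small $\delta$, uniformly in $r$. So region 1 gains by increasing $k_1$. ∎

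### C.3. The counterexamples

We say that a region has *type $(f,x)$ at $(k,p)$* if its technology is $f$, with $L=k/x$ and $A=p/f'(x)$. At capital $k$, its marginal product is then $p$ and its indices are $\varepsilon_f(x),\pi_f(x)$.

In each construction, the chosen pairs are $(k_j^*,p_j^*)$. We set $K=\sum_jk_j^*$, $r^*=1-\tau$ and $t_j^*=p_j^*-r^*$, for a parameter $\tau\in(0,1)$. Throughout, $\varepsilon=\varepsilon_f(x)$, $\pi=\pi_f(x)$ and $h=1/\varepsilon$.

We will use one observation repeatedly. For a rival with $p_j^*=1$ and all sufficiently small $\tau$,
$$h_j(k)>2\tau\quad\text{whenever}\quad1-2\tau\le F_j'(k)\le1.\tag{C.3}$$
This follows from continuity, and how small $\tau$ must be does not depend on population. If $k_j>k_j^*$ and $r\ge1-2\tau$, then $t_j<2\tau<h_j(k_j)$, so Lemma B.4(a) applies to that rival.

**Necessity in Theorems 3.1 and 3.2.** Give all regions the same type $(f,x)$. Place region 1 at $(\nu,1)$ and each rival at $(1/(n-1),P)$, with $P\ge1$. Then $a_1=h/\nu$, $b=Ph$ and $R''=\pi Ph^2$. For $\tau<h$, the equation $V'(k_1^*)=0$ holds with
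$$m=\frac{h+\omega Ph}{h-\tau+\nu Ph}>0,$$
and
$$V''(k_1^*)=-\frac h\nu\big[1+(m-1)(2-\pi h)\big]-2mPh+(\omega-m\nu)\pi Ph^2.$$

At a profile as in (H2), capital is fully employed. Thus $r\le P$, since otherwise every region would hold less than its reference stock. By (C.2), every rival holds at least $k_j^*$, and some rival has $k_j\in(k_j^*,k_j^*+\nu]$. By Lemma B.4(a), (H2) follows if this rival has $t_j<h_j(k_j)$.

*(i) Suppose $\pi<0$.* Take $\omega=0$, $P=1$, and $\eta=\tau<\min\{h,1/2\}$ satisfying (C.3). Then (H2) holds for every $\nu$. As $\nu\to\infty$, we have $m\to0$ and $m\nu\to1$, so $V''(k_1^*)\to-\pi h^2>0$.

*(ii) Suppose $\pi>\varepsilon+\max\{1,\varepsilon\}$.* Take $\omega=0$ and $P=1$, and choose $\tau,\eta$ with
$$\frac1{\pi-\varepsilon}<\tau<\tau+\eta<\min\{1,h\}.$$
For small $\nu$ we have $t_j\le\tau+\eta<h_j(k_j)$, which gives (H2). As $\nu\to0$,
$$\nu V''(k_1^*)\to\frac{h^2}{h-\tau}\big[\tau(\pi-\varepsilon)-1\big]>0.$$

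*(iii) Suppose $\varepsilon<1$ and $\pi>2\varepsilon$.* Take $\omega=K=1+\nu$, $\tau=1/2$ and $\eta=1/4$. As $\nu\to0$, $m$ tends to $m_0=h(1+P)/(h-1/2)$, and
$$\nu V''(k_1^*)\to h\big[(m_0-1)(\pi h-2)-1\big].$$
Fix $P$ large enough to make this positive. For small $\nu$, the rival's elasticity at $k_j$ is still below one. Hence $t_j\le F_j'(k_j)<h_j(k_j)$, which gives (H2).

Proposition C.1 applies in each case. If (A) fails, case (i) or (ii) occurs, and all regions have the same technology and productivity. If (B) fails, one of the three cases occurs. ∎

**Proof of Theorem 3.3(b) and (c).** By the above, we may assume (B). Take two types $(f,x)$ and $(\hat f,y)$, the second with indices $\hat\varepsilon,\hat\pi$. Put $\gamma=2-\pi/\varepsilon\in[0,2]$.

Region 1 has type $(f,x)$ at $(1,1)$. Regions $2,\dots,n-1$ have type $(\hat f,y)$, equal sizes and $p_j^*=1$. We take $\eta=\tau$ small enough for (C.3) to hold for them. Stationarity of $V$ means
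$$m=\frac{h+\omega b}{h-\tau+b},\qquad\text{equivalently}\qquad(\omega-m)b=(m-1)h-m\tau.\tag{C.4}$$

*Part (c).* Choose the types so that $\hat\pi>8\varepsilon^3$. Choose the sizes so that $\sum_{j=2}^{n-1}1/a_j^*=\varepsilon$. Give region $n$ type $(f,x)$ at $(\theta P,P)$, with $\theta=2\varepsilon-3/2$ and $P\geq1$, and let $\omega=K$. Then
$$b=\frac1{\varepsilon(1+\theta)},\qquad R''\ge b^3\varepsilon\hat\pi.$$
As $P\to\infty$, we have $m\to\infty$. By (B.4) and (C.4),
$$\liminf_{P\to\infty}\frac{V''(k_1^*)}m\ge-\gamma h-2b+(h-\tau)b^2\varepsilon\hat\pi.$$
At $\tau=0$, the right side is at least
$$b^2\big[\hat\pi-2\varepsilon(1+\theta)(2+\theta)\big]>b^2(\hat\pi-8\varepsilon^3)>0.$$
So (H1) holds for small $\tau$ and then large $P$.

To check (H2), take a profile as described there. If one of regions $2,\dots,n-1$ exceeds its reference stock, (C.3) applies. Otherwise we claim that $k_j\le k_j^*$ for all $j<n$, and that $k_n>k_n^*$. If $r>1$, every region $j<n$ is strictly below its reference stock, and the claim follows from full employment. If $r\le1$, it follows from (C.2) and full employment.

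All stocks are positive, and each $a_j$ is nonincreasing. The residual curve of region $n$ therefore has slope
$$b_n\ge\Big(\sum_{j<n}1/a_j^*\Big)^{-1}=\frac1{2\varepsilon}.$$
Since $kF_n'$ is concave, the derivative of its revenue with respect to $k_n$ is
$$(kF_n')'(k_n)-r-k_nb_n\le P\Big(1-\frac1\varepsilon\Big)-\frac{\theta P}{2\varepsilon}=-\frac P{4\varepsilon}<0.$$
This proves (H2), and Proposition C.1 applies.

*Part (b).* Choose the types so that $\hat\pi>2\varepsilon$. First consider only regions $1,\dots,n-1$, with total stock $K'$ equal to the sum of their reference stocks, and with $\omega>K'$. Here $R''=b^2\hat\pi$. As $\omega\to\infty$,
$$\frac{V''(k_1^*)}m\to-\gamma h+b\big[(h-\tau)\hat\pi-2\big].$$
Choose $\tau$ so that the bracket is positive. Then make regions $2,\dots,n-1$ small, so that $b$ is large, and finally take $\omega$ large. Now (H1) holds, and (H2) follows from (C.3) as in case (i). So this auxiliary game has no equilibrium for some regular utilities.

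Set $K=\omega$ and $N=K-K'$. Add a region $n$ of type $(f,x)$ at $(N,P)$, with $\omega_n=0$, utility $U_n=c$ and minimum rate $P$. Its consumption is strictly decreasing in its tax, so it plays $t_n=P$ in any equilibrium.

When $t_n=P$, we have $k_n\le N$. Hence $r\le\max_{j<n}F_j'(K'/(n-1))$, a bound independent of $P$. From
$$f'(xk_n/N)=f'(x)(1+r/P)$$
we get $k_n\to N$ as $P\to\infty$, uniformly in the other taxes. The payoffs of regions $1,\dots,n-1$ therefore converge locally uniformly to those of the auxiliary game.

By the proof of Lemma A.1, their equilibrium taxes are bounded independently of $P$. Equilibria along a sequence $P\to\infty$ would thus accumulate at an equilibrium of the auxiliary game. So there is no equilibrium for large $P$. Lemma A.2 then allows us to make all utilities regular. ∎

### C.4. Ad valorem taxes: proof of Theorem 6.1

The allocation now maximizes $\sum_i(1-\tau_i)F_i(k_i)$. All stocks and the return are positive, and $r\le\bar r$.

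Define $R$ by (B.1), with $(1-\tau_j)F_j'$ in place of $F_j'-t_j$, and let $t=F'-R$ be the equivalent unit tax. Then $R$ is convex and satisfies Lemma B.1(a). Formulas (3.1), (B.3), (B.4) and Lemmas B.2–B.4 hold with the same proofs.

Put
$$z=K-k,\qquad e=\frac1z\sum_{j\ne i}k_j\varepsilon_j,\qquad q=\frac1{ze}\sum_{j\ne i}k_j\varepsilon_j\pi_j.$$
Differentiating the market-clearing equation gives, in place of (B.2),
$$R'=b=\frac r{ze},\qquad R''=\frac{b^2q}r.\tag{C.5}$$

*Step 1: an a priori bound.* Consider an equilibrium, possibly of a game with an upper bound on rates. We claim that every region satisfies
$$(kF_i')'(k_i)\le r+k_ib\le\frac{rK}{K-k_i}.$$
The first inequality is immediate if $\tau_i=0$. If $\tau_i>0$ and it failed, a small cut would raise both consumption and revenue. The second follows from $e>1$.

Some region has $k_i\le K/2$. By concavity of $kF_i'$ and $\varepsilon_f>1$,
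$$r\ge\tfrac12\min_i(kF_i')'(K/2)>0.$$
Any region with $k_i\le K/2$ also has $(kF_i')'(k_i)\le2\bar r$. Since $(kF_i')'(0+)=F_i'(0)=\infty$, all stocks are bounded away from zero. So are the numbers $1-\tau_i=r/F_i'(k_i)$.

Equilibria therefore lie in a compact subset of $[0,1)^n$ that depends neither on the utilities nor on the upper bound. This has two consequences. First, Lemma A.2 remains valid. Second, quasi-concavity implies existence: take equilibria with rates in $[0,1-1/T]$ and let $T\to\infty$.

*Step 2: sufficiency.* By Lemma B.3, we may take $m>1$. For $n=2$, $V$ is concave by (C.1).

Let $n\ge3$. Condition (D) extends to the averages $e,q$ over any number of rivals. Indeed, for fixed $e$, maximizing $q$ over the weights $k_j/z$ is a linear program with two equality constraints. It has a solution with at most two nonzero weights.

Consider a zero of $V'$ in $(0,k^0)$. If $\omega\le mk$, then $V''<0$ by (B.4). Otherwise put
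$$\mu=m-1,\qquad\gamma=2-\pi/\varepsilon,\qquad v=\varepsilon k/z,\qquad Y=(\omega-mk)b/r>0.$$
Stationarity gives $rY=\mu h-mt\le\mu r/\varepsilon$. The inequality $\omega\le K$ gives $eY\le1-\mu k/z$. Hence
$$\mu\ge\varepsilon Y,\qquad1\ge(e+v)Y.\tag{C.6}$$
By (B.4) and (C.5),
$$\frac{V''}b=-\frac pr\,\frac ev\,(1+\mu\gamma)-2(1+\mu)+Yq.$$
Using $p>r$, $\gamma\ge0$ and (C.6), we obtain
$$\frac{V''}b<Y\Big[q-2\varepsilon-3e-\frac{e(e+2\varepsilon-\pi)}v-2v\Big].\tag{C.7}$$
The bracket is nonpositive by (D) and the inequality of arithmetic and geometric means. So $V'$ can only cross zero downwards, and $V$ is unimodal.

*Step 3: necessity.* Take data that violate (D), and calibrate all regions at marginal product $1$. Region 2 has indices $(\varepsilon_2,\pi_2)$ and capital $\lambda$. Regions $3,\dots,n$ have indices $(\varepsilon_3,\pi_3)$ and share the capital $1-\lambda$ equally. Region 1 has indices $(\varepsilon,\pi)$ and capital $v/\varepsilon$, where
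$$v=\sqrt{e(e+2\varepsilon-\pi)/2}.$$
Let $\omega_1=K$, and let all regions set the same rate $\tau$.

At $\tau=0$, stationarity holds with $m=(h+Kb)/(h+k_1^*b)>1$. Since $p=r$ and $\omega_1=K$, both relations in (C.6) and the relation (C.7) become equalities. For our choice of $v$, the bracket in (C.7) is positive. By continuity, (H1) holds for small $\tau>0$. Condition (H2) follows from (C.3) as in case (i).

The proof of Proposition C.1 now applies, with $\omega>0$ and one change in Case 2. By (C.5), the slope $b$ at the allocation $k^*$ is proportional to $r$. Consequently
$$V'(k_1^*)=\Big(m-\frac{m-1}\varepsilon\Big)\Big(1-\frac r{r^*}\Big).$$
Since $\varepsilon>1$, this has the sign of $r^*-r$, which is all that Case 2 uses. Hence no equilibrium exists for some regular utilities. ∎
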